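\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\smax}{\sigma_{\max}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short convergence proof for hidden monotone games]
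{A short convergence proof for preconditioned\\ gradient descent in hidden monotone games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 91A10, 91A26; secondary 90C33.}
\keywords{Hidden games; monotone operators; stochastic gradients; gap function.}

\begin{abstract}
Sakos, Vlatakis-Gkaragkounis, Mertikopoulos and Piliouras introduced preconditioned hidden gradient descent (PHGD) for non-convex games that become monotone after a change of variables. Their main theorem bounds the expected gap of the averaged iterate by $\bigoh(\log t/\sqrt t)$. We give a short proof, built on two telescoping sums that do not involve the test point of the gap function. The original argument tacitly takes the whole latent space to be bounded, whereas ours needs only a bounded solution set. Without any boundedness the statement is false: we exhibit a zero-sum game in the plane that meets all the printed hypotheses and whose gap is $\Omega(t^{-1/4})$. The two rates for strongly monotone games follow from the same one-step estimate.
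\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In many games that arise in machine learning, a player sets the parameters of a model, and the model's output is the strategy that gets played. The losses may be convex in the outputs and far from convex in the parameters. Such \emph{hidden} games were first analyzed in continuous time \cite{VFP19,VFP21,MSGP22}. Sakos et al.\ \cite{SVMP23} then proposed a discrete-time method, \emph{preconditioned hidden gradient descent} (PHGD). Their main theorem gives an $\bigoh(\log t/\sqrt t)$ rate for the averaged iterate when the hidden game is monotone and the gradients are stochastic. Two companion theorems give faster rates under strong monotonicity.

The proof in \cite{SVMP23} has two laborious stages. The first inserts a coordinatewise Taylor expansion into a squared distance, to obtain a ``template inequality'' for each test point. Its remainder has terms of degree three and four in the stochastic gradient, although only two moments are assumed. The second stage controls the noise uniformly over test points by running an auxiliary projected process, in the manner of \cite{NJLS09}.

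The first stage also uses the diameter of the latent space, whose finiteness is not among the stated hypotheses. D'Orazio et al.\ \cite{DVL25} pointed this out, and showed that the other hypotheses force this diameter to be infinite. Their own convergence results concern strongly monotone problems, and we know of no other proof for the merely monotone case. This leads to the question addressed here:
\begin{center}
\itshape
Does the rate of PHGD in hidden monotone games have a direct proof,\\
valid also when the latent space is unbounded?
\end{center}

\para{Our results \& techniques}
Theorem~\ref{thm:mon} proves the $\bigoh(\log t/\sqrt t)$ rate with the algorithm, noise model, average and gap function of \cite{SVMP23}. In place of the tacit hypothesis that the latent space is bounded, we make the weaker one that the \emph{solution set} is bounded. The statement as printed, with neither hypothesis, cannot be proved, because Proposition~\ref{prop:counter} is a counterexample to it. Theorems~\ref{thm:strong} and~\ref{thm:full} recover the two companion rates.

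One observation replaces each stage of the original proof.
\begin{enumerate}
\item Taylor's formula is needed only for the \emph{mean} of a latent step. The second moment is controlled by Lipschitz continuity, so the remainder is never squared.
\item The gap of an average is controlled by two averages that contain no test point: that of $\ip{g(x_s)}{x_s-x^*}$ and that of the latent gradients $g(x_s)$. The first is bounded by telescoping the squared distance to a solution $x^*$, and the second by telescoping the iterates. No auxiliary process is needed.
\end{enumerate}

Several ingredients have precedents. The squared latent distance is the energy used in \cite{MSGP22,SVMP23}. Reading a parameter update as a perturbed latent update is the approach of \cite{GLH22,DVL25,BKP26}; in particular, Barakat et al.\ \cite{BKP26} prove an error bound quadratic in the step-size for online gradient descent on compact domains. The two averages in (2) are a form of the ergodic certificates of Monteiro and Svaiter \cite{MS10}. The recession argument that exploits a bounded solution set is of a classical kind \cite{Cro97,FP03}. Our contribution is to combine these into a short proof that reaches the unrestricted gap, and to supply the counterexample.

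\section{Problem setup and preliminaries}
\label{sec:setup}

We use the model of \cite{SVMP23}. Player $i\in\{1,\dots,N\}$ chooses a \emph{control variable} $\theta_i\in\R^{m_i}$ and incurs the loss $\ell_i(\theta)$, where $\theta=(\theta_1,\dots,\theta_N)\in\R^m$. Vectors carry the Euclidean norm and matrices the operator norm. A map is \emph{Lipschitz smooth} if it has a Lipschitz continuous derivative.

\begin{definition}
\label{def:hidden}
The game has a \emph{hidden structure} if $\ell_i=f_i\circ\chi$ for all $i$, where:
\begin{enumerate}
\item $\chi(\theta)=(\chi_i(\theta_i))_i$, each $\chi_i\colon\R^{m_i}\to\R^{d_i}$ is Lipschitz smooth without critical points, and the closure $\X_i$ of its image is convex;
\item each $f_i$ is Lipschitz smooth on the \emph{latent space} $\X=\prod_i\X_i\subseteq\R^d$.
\end{enumerate}
\end{definition}

Let $v=(\nabla_{\theta_i}\ell_i)_i$ and $g=(\nabla_{x_i}f_i)_i$, and let $J$ be the block-diagonal Jacobian of $\chi$. The chain rule gives
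\begin{equation}
\label{eq:chain}
v(\theta)=J(\theta)^{\top}g(\chi(\theta)).
\end{equation}
We write $\beta$ and $\lambda$ for Lipschitz constants of $J$ and $g$. The hidden game is \emph{monotone} if
\[
\ip{g(x)-g(y)}{x-y}\ge\mu\norm{x-y}^2\qquad\text{for all }x,y\in\X
\]
holds with $\mu=0$, and \emph{$\mu$-strongly monotone} if it holds with $\mu>0$. Its \emph{solution set} $\X^*$ consists of the points $x^*\in\X$ that satisfy the Minty inequality
\begin{equation}
\label{eq:MVI}
\tag{MVI}
\ip{g(x)}{x-x^*}\ge0\qquad\text{for all }x\in\X.
\end{equation}
As in \cite{SVMP23}, this set is always assumed nonempty.

\para{Notation}
We fix a solution $x^*$ and translate the latent space so that $x^*=0$. This affects neither the algorithm nor the merit functions below. We then set
\[
h(x)=\ip{g(x)}{x},
\]
which is nonnegative on $\X$ by \eqref{eq:MVI}.

\section{Stochastic gradients and preconditioning}
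\label{sec:method}

The players observe their gradients through the following noise model.

\begin{assumption}
\label{asm:loss}
Each loss has the form $\ell_i(\theta)=\E[L_i(\theta;\omega)]$. Here $L_i$ is measurable in $\omega$ and Lipschitz smooth in $\theta$, uniformly in $\omega$, and $\sum_i\E\norm{\nabla L_i(\theta;\omega)}^2\le M^2$ for all $\theta$.
\end{assumption}

In \cite{SVMP23} the moment bound is stated for each player, which only changes $M$ by a factor of at most $\sqrt N$. From a fixed starting point $\theta_1$, the method iterates
\begin{equation}
\label{eq:PHGD}
\tag{PHGD}
\theta_{t+1}=\theta_t-\gamma_tP_tV_t,
\qquad P_t=(J_t^{\top}J_t)^{+},
\qquad J_t=J(\theta_t).
\end{equation}
Here $\gamma_t>0$ is the step-size, ${}^+$ is the Moore--Penrose inverse, and $V_t=(\nabla_{\theta_i}L_i(\theta_t;\omega_t))_i$ for i.i.d.\ samples $\omega_t$. The latent iterates are $x_t=\chi(\theta_t)$.

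Let $\E_t$ denote expectation given $\omega_1,\dots,\omega_{t-1}$. Uniform smoothness permits differentiation under the expectation, so Assumption~\ref{asm:loss} gives $\norm{v}\le M$ everywhere and
\begin{equation}
\label{eq:feedback}
\E_tV_t=v(\theta_t),\qquad \E_t\norm{V_t}^2\le M^2\qquad\text{for all }t.
\end{equation}

\section{Convergence analysis and results}
\label{sec:results}

\subsection{Merit functions}

For $\hat x\in\X$ and $\mathcal C\subseteq\X$, put $\Gap_{\mathcal C}(\hat x)=\sup_{x\in\mathcal C}\ip{g(x)}{\hat x-x}$. The two performance measures of \cite{SVMP23} are
\[
\Gap(\theta)=\Gap_{\X}(\chi(\theta)),
\qquad
\Err(\theta)=\tfrac12\norm{\chi(\theta)-x^*}^2.
\]

\subsection{Convergence results}

The second assumption of \cite{SVMP23} concerns the map $\chi$.

\begin{assumption}
\label{asm:map}
There are $\smin,\smax\in(0,\infty)$ such that $\smin^2I\preceq J(\theta)J(\theta)^{\top}\preceq\smax^2I$ for all $\theta$.
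\end{assumption}

Under both assumptions, \eqref{eq:chain} and the density of the image of $\chi$ in $\X$ give
\begin{equation}
\label{eq:G}
\norm{g(x)}\le G:=M/\smin\qquad\text{for all }x\in\X.
\end{equation}

\begin{remark}
\label{rem:onto}
D'Orazio et al.\ \cite{DVL25} show that Assumption~\ref{asm:map} makes $\X$ unbounded. A standard penalization argument shows that $\chi$ is even onto $\R^d$. Given $y\in\R^d$, take a minimizer of the coercive function $\norm{\chi(\theta)-y}+\smin(1+\norm{\theta}^2)^{1/2}$. If $\chi(\theta)\ne y$ there, the gradients of the two terms must cancel. This is impossible, since the first has norm at least $\smin$ and the second has smaller norm.

Thus every latent average has a preimage. Moreover $g(x^*)=0$, as one sees by letting $x\to x^*$ in \eqref{eq:MVI} along every direction.
\end{remark}

\begin{theorem}[Hidden monotone games]
\label{thm:mon}
Let the hidden game be monotone with $\X^*$ bounded, and let Assumptions~\ref{asm:loss} and~\ref{asm:map} hold. Run \eqref{eq:PHGD} with $\gamma_t=\gamma/\sqrt t$ for any $\gamma>0$. Then every $\bar\theta_t\in\chi^{-1}\bigl(t^{-1}\sum_{s=1}^tx_s\bigr)$ satisfies
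\[
\E[\Gap(\bar\theta_t)]=\bigoh(\log t/\sqrt t).
\]
The same holds for the average with weights proportional to $\gamma_s$.
\end{theorem}

We cover both averages because \cite[Theorem~1]{SVMP23} is stated for the first, while its proof treats the second.

Under strong monotonicity, Assumptions~\ref{asm:loss} and~\ref{asm:map} cannot hold together, since a strongly monotone field on $\R^d$ violates \eqref{eq:G}. We therefore state the companion results under weaker hypotheses. The first requires \eqref{eq:feedback} only along the run. This holds, for example, for $\chi=\mathrm{id}$, $f_1(x)=x^2/2$, $\gamma_t=1/t$ and bounded, centered additive noise.

\begin{theorem}[Hidden strongly monotone games]
\label{thm:strong}
Let the hidden game be $\mu$-strongly monotone, and let Assumption~\ref{asm:map} hold. Run \eqref{eq:PHGD} with $\gamma_t=\gamma/t$, where $\gamma>1/(2\mu)$, and suppose that \eqref{eq:feedback} holds. Then $\E[\Err(\theta_t)]=\bigoh(1/t)$.
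\end{theorem}

The threshold $1/(2\mu)$ is the one used in the proof of \cite[Theorem~2]{SVMP23}, whose statement prints it as $\mu$.

\begin{theorem}[Full gradient feedback]
\label{thm:full}
Let the hidden game be $\mu$-strongly monotone, let Assumption~\ref{asm:map} hold, and let $R>0$. Run \eqref{eq:PHGD} with $V_t=v(\theta_t)$, from a point with $\norm{x_1-x^*}\le R$, and with a constant step-size
\[
\gamma\le\frac{\mu}{\kappa\smax^2\lambda^2(1+2R)},
\qquad\text{where}\quad
\kappa=\frac{\max\{\smax^2,\beta/2\}}{\smin^4}.
\]
Then $\Err(\theta_t)\le(1-\mu\gamma)^{t-1}\Err(\theta_1)$.
\end{theorem}

This contains \cite[Theorem~3]{SVMP23}: under \eqref{eq:G}, the radius $R=G/\mu$ would serve for every starting point.

The proofs rest on two lemmas. The first compares a latent step with a gradient step.

\begin{lemma}[One step]
\label{lem:step}
Let Assumption~\ref{asm:map} hold, and suppose that $\E_tV_t=v(\theta_t)$ and $A_t:=\kappa\E_t\norm{V_t}^2<\infty$. Then $\Delta_t=x_{t+1}-x_t$ satisfies
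\begin{equation}
\label{eq:step}
\E_t\norm{\Delta_t}^2\le A_t\gamma_t^2,
\qquad
\norm{\E_t\Delta_t+\gamma_tg(x_t)}\le A_t\gamma_t^2.
\end{equation}
Consequently,
\begin{equation}
\label{eq:energy}
\E_t\norm{x_{t+1}}^2\le\norm{x_t}^2-2\gamma_th(x_t)+A_t\gamma_t^2(1+2\norm{x_t}).
\end{equation}
\end{lemma}

The second lemma is deterministic. It removes the supremum from the gap before any expectation is taken.

\begin{lemma}[Gap of an average]
\label{lem:gap}
Let $g$ be monotone with $\norm g\le G$, and let $\X^*$ be bounded. There are constants $K$ and $C$, depending only on $g$, $\X$ and $x^*$, such that:
\begin{enumerate}
\item[(a)] $\norm x\le K(1+h(x))$ for all $x\in\X$.
\item[(b)] For any $x_1,\dots,x_t\in\X$, if $\bar x$, $\bar h$ and $\bar g$ are convex combinations of the $x_s$, $h(x_s)$ and $g(x_s)$ with the same weights, then
\[
\Gap_{\X}(\bar x)\le C(\bar h+\norm{\bar g}).
\]
\end{enumerate}
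\end{lemma}

If one grants a finite diameter, as the original proof does, Lemma~\ref{lem:gap} takes one line: (a) holds with $K=\diam\X$, and (b) is immediate from \eqref{eq:cert} below. Appendix~\ref{app:lemmas} proves the lemmas, and Appendix~\ref{app:theorems} proves the theorems.

\section{Unbounded solution sets}
\label{sec:unbounded}

On unbounded domains the gap is usually restricted to a bounded test set \cite{Nes07}, since it can be infinite even for bilinear games. That obstruction is absent here, because \eqref{eq:G} and $h\ge0$ give $\Gap_{\X}(\hat x)\le G\norm{\hat x}$. Nevertheless, the rate fails without a further hypothesis.

\begin{proposition}
\label{prop:counter}
There is a monotone two-player zero-sum game on $\R^2$, with $\chi=\mathrm{id}$, exact gradients and $\X^*\neq\emptyset$, that satisfies Assumptions~\ref{asm:loss} and~\ref{asm:map} and has the following property. For every $\gamma>0$, there is a starting point from which \eqref{eq:PHGD} with $\gamma_t=\gamma/\sqrt t$ has $\Gap(\bar\theta_t)=\Omega(t^{-1/4})$, for both averages of Theorem~\ref{thm:mon}.
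\end{proposition}

In the relevant region, the loss of the minimizing player is $wu^6/(1+wu^4)$, where that player controls $u$ and the opponent controls $w$. The iterates keep $w$ bounded, so they descend the flat function $u^6$. Test points with large $w$ see $u^2$ instead.

For bounded test sets, the proof of Theorem~\ref{thm:mon} applies to every solution set, at the price of one logarithm.

\begin{proposition}
\label{prop:restricted}
In the setting of Theorem~\ref{thm:mon}, but with $\X^*$ possibly unbounded, $\E[\Gap_{\mathcal C}(\chi(\bar\theta_t))]$ is at most $\bigoh(\log^2t/\sqrt t)$ for every nonempty bounded $\mathcal C\subseteq\X$.
\end{proposition}

Both propositions are proved in Appendix~\ref{app:unbounded}. The theorems do not depend on them.

\section{Conclusion}

In the latent space, PHGD is a stochastic gradient method whose steps have bias $\bigoh(\gamma_t^2)$. This fact and two telescoping sums give the rate claimed in \cite{SVMP23} whenever the solution set is bounded. The constant in the rate depends on the game through $K$, which takes over the role of the diameter. We obtain $K$ by compactness, so explicit values for particular classes of games would require a separate estimate.

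\appendix
\numberwithin{equation}{section}

\section{Auxiliary results from Section~\ref{sec:results}}
\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
The singular value decomposition of $J_t$ gives $J_tP_tJ_t^{\top}=I$ and $\norm{P_t}\le\smin^{-2}$. By \eqref{eq:chain}, the control step $\delta_t=-\gamma_tP_tV_t$ therefore satisfies
\[
\E_t[J_t\delta_t]=-\gamma_tg(x_t),
\qquad
\E_t\norm{\delta_t}^2\le\smin^{-4}\gamma_t^2\E_t\norm{V_t}^2.
\]
Since $\chi$ is $\smax$-Lipschitz and $J$ is $\beta$-Lipschitz,
\[
\norm{\Delta_t}^2\le\smax^2\norm{\delta_t}^2,
\qquad
\norm{\Delta_t-J_t\delta_t}\le\tfrac\beta2\norm{\delta_t}^2.
\]
Applying $\E_t$ gives \eqref{eq:step}. Inserting \eqref{eq:step} into $\E_t\norm{x_{t+1}}^2=\norm{x_t}^2+2\ip{\E_t\Delta_t}{x_t}+\E_t\norm{\Delta_t}^2$ gives \eqref{eq:energy}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
(a) Suppose that there are $y_n\in\X$ with $\norm{y_n}>n(1+h(y_n))$. Passing to a subsequence, let $y_n/\norm{y_n}$ converge to a unit vector $e$. For each $x\in\X$, monotonicity gives
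\[
\ip{g(x)}{y_n-x}\le\ip{g(y_n)}{y_n-x}\le h(y_n)+G\norm x.
\]
Dividing by $\norm{y_n}$ and letting $n\to\infty$ yields $\ip{g(x)}{e}\le0$. Hence $\ip{g(x)}{x-re}\ge0$ for all $x\in\X$ and $r\ge0$. Also $re=\lim_n ry_n/\norm{y_n}$ lies in $\X$, which is closed, convex and contains $0$. So $\X^*$ contains a ray, a contradiction.

(b) Averaging the inequalities $\ip{g(x)}{x_s-x}\le\ip{g(x_s)}{x_s-x}$ gives
\begin{equation}
\label{eq:cert}
\ip{g(x)}{\bar x-x}\le\bar h+\norm{\bar g}\,\norm x\qquad\text{for all }x\in\X.
\end{equation}
It suffices to consider those $x$ for which the left side is positive. For them $h(x)\le G\norm{\bar x}$, and averaging (a) gives $\norm{\bar x}\le K(1+\bar h)$. By (a) again, $\norm x\le K+GK^2(1+\bar h)$. Since $\norm{\bar g}\le G$, the right side of \eqref{eq:cert} is then at most $(1+G^2K^2)\bar h+(K+GK^2)\norm{\bar g}$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:mon}--\ref{thm:full}}
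\label{app:theorems}

Put $A=\kappa M^2$. Under \eqref{eq:feedback} we have $A_t\le A$, so every $x_t$ is square integrable by \eqref{eq:step}. In particular, all expectations below are finite.

\begin{proof}[Proof of Theorem~\ref{thm:mon}]
Let $\Gamma_t=\sum_{s\le t}\gamma_s^2=\bigoh(\log t)$. We bound the two sums
\[
H_t=\sum_{s\le t}\gamma_sh(x_s),
\qquad
S_t=\sum_{s\le t}\gamma_sg(x_s).
\]

\emph{Step 1: telescoping the squared norms.}
Summing \eqref{eq:energy} gives
\begin{equation}
\label{eq:sum}
\E\norm{x_{t+1}}^2+2\E H_t\le\norm{x_1}^2+A\Gamma_t+2A\sum_{s\le t}\gamma_s^2\E\norm{x_s}.
\end{equation}
By Lemma~\ref{lem:gap}(a), $\E\norm{x_s}\le K+K\E h(x_s)$. Since $2AK\gamma_s\le1$ for all but finitely many $s$, the last term of \eqref{eq:sum} is at most $2AK\Gamma_t+\E H_t+\bigoh(1)$. Hence
\[
\E\norm{x_{t+1}}^2+\E H_t=\bigoh(\log t).
\]

\emph{Step 2: telescoping the iterates.}
Since $\sum_{s\le t}\Delta_s=x_{t+1}-x_1$,
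\[
S_t=x_1-x_{t+1}+\sum_{s\le t}(\Delta_s-\E_s\Delta_s)+\sum_{s\le t}\bigl(\E_s\Delta_s+\gamma_sg(x_s)\bigr).
\]
The terms of the first sum are martingale differences, so they are orthogonal in $L^2$. Thus \eqref{eq:step} and Step~1 give
\begin{equation}
\label{eq:S}
\E\norm{S_t}\le\norm{x_1}+\E\norm{x_{t+1}}+\sqrt{A\Gamma_t}+A\Gamma_t=\bigoh(\log t).
\end{equation}

\emph{Step 3: averaging.}
Both averages satisfy
\begin{equation}
\label{eq:avg}
\E\bar h\le\frac{\E H_t}{t\gamma_t},
\qquad
\E\norm{\bar g}\le\frac{2}{t\gamma_t}\max_{s\le t}\E\norm{S_s}.
\end{equation}
For weights proportional to $\gamma_s$, this holds because $\sum_{s\le t}\gamma_s\ge t\gamma_t$. For uniform weights, the first bound follows from $h\ge0$ and $\gamma_s\ge\gamma_t$, and the second from summation by parts:
\[
\sum_{s\le t}g(x_s)=\frac{S_t}{\gamma_t}-\sum_{s<t}\Bigl(\frac1{\gamma_{s+1}}-\frac1{\gamma_s}\Bigr)S_s.
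\]
As $t\gamma_t=\gamma\sqrt t$, Lemma~\ref{lem:gap}(b) finishes the proof.
\end{proof}

The other two theorems follow from \eqref{eq:energy} by standard arguments. The first is a case of Chung's recursion \cite{Chu54}. The second absorbs a small relative error into a contraction, as in \cite{DVL25}. Both use $h(x)\ge\mu\norm x^2$, which follows from strong monotonicity and $g(0)=0$.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $e_t=\E\norm{x_t}^2$ and fix $c\in(1,2\mu\gamma)$. By \eqref{eq:energy} and $1+2\norm x\le2+\norm x^2$, there is an integer $t_0\ge c$ such that
\[
e_{t+1}\le\Bigl(1-\frac ct\Bigr)e_t+\frac{2A\gamma^2}{t^2}\qquad\text{for all }t\ge t_0.
\]
Put $B=\max\{t_0e_{t_0},\,2A\gamma^2/(c-1)\}$. If $t\ge t_0$ and $e_t\le B/t$, then $e_{t+1}\le B/t-B/t^2\le B/(t+1)$. By induction, $e_t\le B/t$ for all $t\ge t_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
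By \eqref{eq:chain} and $g(0)=0$, we have $\norm{V_t}\le\smax\lambda\norm{x_t}$. If $\norm{x_t}\le R$, then \eqref{eq:energy} gives
\[
\norm{x_{t+1}}^2\le\bigl(1-2\mu\gamma+\kappa\smax^2\lambda^2(1+2R)\gamma^2\bigr)\norm{x_t}^2\le(1-\mu\gamma)\norm{x_t}^2.
\]
Here $0<\mu\gamma<1$, because $\kappa\smax^2\ge1$ and $\lambda\ge\mu$. So $\norm{x_{t+1}}\le R$, and the claim follows by induction.
\end{proof}

\section{Omitted proofs from Section~\ref{sec:unbounded}}
\label{app:unbounded}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
\emph{The game.}
For $u\in\R$ and $w\ge0$, let $z=wu^4$ and $F(u,w)=u^2z/(1+z)$. Then
\begin{gather*}
F_u=\frac{2uz(3+z)}{(1+z)^2},
\qquad
F_w=\frac{u^6}{(1+z)^2},\\
F_{uu}=\frac{30z+2z^3}{(1+z)^3}\ge0,
\qquad
F_{uw}=\frac{2u^5(3-z)}{(1+z)^3},
\qquad
F_{ww}=-\frac{2u^{10}}{(1+z)^3}\le0.
\end{gather*}
For $u$ in a bounded set, all five are bounded uniformly in $w\ge0$.

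We extend $F$ from the strip $Q=[-1,1]\times[1,\infty)$ to the plane. Choose a smooth function $p$ with $p(u)=u$ for $|u|\le1$ and $p'(u)=0$ for $|u|\ge2$. Choose a smooth $q\ge0$ with $q(w)=w$ for $w\ge1$ and $q'(w)=0$ for $w\le0$. The first and second partial derivatives of $\tilde F(u,w)=F(p(u),q(w))$ are bounded in absolute value by some $\Lambda$. Moreover, $\tilde F_{uu}\ge0$ unless $1<|u|<2$, and $\tilde F_{ww}\le0$ unless $0<w<1$.

Let $a$ and $b$ be the $C^1$ piecewise quadratic functions that vanish on $[-1,1]$ and $[1,\infty)$ respectively, with $a''=\mathbf 1_{\{1<|u|<2\}}$ and $b''=\mathbf 1_{\{0<w<1\}}$ away from the breakpoints. Then
\[
f(u,w)=\tilde F(u,w)+\Lambda a(u)-\Lambda b(w)
\]
is convex in $u$ and concave in $w$. Its gradient is bounded, Lipschitz, and equal to $\nabla F$ on $Q$.

Let player~1 control $u$ with loss $f$, let player~2 control $w$ with loss $-f$, and take $\chi=\mathrm{id}$ and exact gradients. Both assumptions hold. The field $g=(f_u,-f_w)$ is monotone because $f$ is convex-concave. It vanishes on $\{0\}\times[1,\infty)$, so this ray lies in $\X^*$.

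\emph{The iterates.}
On the triangle $T=\{u>0,\ w\ge1,\ u+w\le2\}\subset Q$, the formulas above give $0\le F_w\le F_u\le12u^5$. There, \eqref{eq:PHGD} reads
\[
u_{t+1}=u_t-\gamma_tF_u(u_t,w_t),
\qquad
w_{t+1}=w_t+\gamma_tF_w(u_t,w_t).
\]
Start from $w_1=1$ and $u_1\in(0,1]$ with $96\gamma u_1^4\le1$, and put $\eta_t=12\gamma_tu_t^4$. By induction, $(u_t,w_t)\in T$ and $\eta_t\le1/8$ for all $t$. Indeed, these two properties imply
\[
0<(1-\eta_t)u_t\le u_{t+1}\le u_t,
\qquad
w_{t+1}\ge w_t,
\qquad
u_{t+1}+w_{t+1}\le u_t+w_t.
\]
For $0\le\eta\le1/8$ we have $(1-\eta)^{-4}\le(1-4\eta)^{-1}\le1+8\eta$. Hence $u_{t+1}^{-4}\le u_t^{-4}+96\gamma_t$, and so
\[
u_t^{-4}\le u_1^{-4}+192\gamma\sqrt t.
\]

\emph{The gap.}
Any convex combination $\bar x=(\bar u,\bar w)$ of the first $t$ iterates lies in $T$ and has $\bar u\ge u_t$. At the test point $x=(\bar u/2,w)$ with $w\ge2$,
\[
\ip{g(x)}{\bar x-x}=\tfrac12\bar u\,F_u(x)+(w-\bar w)F_w(x)\ge\tfrac12\bar u\,F_u(x).
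\]
As $w\to\infty$, $F_u(x)\to\bar u$. Therefore
\[
\Gap_{\X}(\bar x)\ge\tfrac12\bar u^2\ge\tfrac12\bigl(u_1^{-4}+192\gamma\sqrt t\bigr)^{-1/2}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:restricted}]
The inequalities \eqref{eq:cert}, \eqref{eq:sum} and \eqref{eq:avg}, and the first bound in \eqref{eq:S}, do not use boundedness of $\X^*$. Let $U_t=\max_{s\le t+1}(\E\norm{x_s}^2)^{1/2}$. By \eqref{eq:sum},
\[
U_t^2\le\norm{x_1}^2+A\Gamma_t(1+2U_t),
\]
so $U_t=\bigoh(\log t)$. Then \eqref{eq:sum} gives $\E H_t=\bigoh(\log^2t)$, and \eqref{eq:S} gives $\E\norm{S_t}=\bigoh(\log t)$. The claim follows from \eqref{eq:avg} and \eqref{eq:cert}, since $\norm x$ is bounded on $\mathcal C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKP26}
A.~Barakat, A.~Kontogiannis, V.~Pollatos, I.~Panageas, and A.~Varvitsiotis.
Online learning on hidden-convex losses via algorithmic equivalence: Optimal regret, geometric barrier, and bandit feedback.
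arXiv:2605.26373, 2026.

\bibitem{Chu54}
K.~L. Chung.
On a stochastic approximation method.
\emph{Annals of Mathematical Statistics}, 25:463--483, 1954.

\bibitem{Cro97}
J.-P. Crouzeix.
Pseudomonotone variational inequality problems: Existence of solutions.
\emph{Mathematical Programming}, 78:305--314, 1997.

\bibitem{DVL25}
R.~D'Orazio, D.~Vucetic, Z.~Liu, J.~L. Kim, I.~Mitliagkas, and G.~Gidel.
Solving hidden monotone variational inequalities with surrogate losses.
In \emph{ICLR}, 2025. arXiv:2411.05228.

\bibitem{FP03}
F.~Facchinei and J.-S. Pang.
\emph{Finite-Dimensional Variational Inequalities and Complementarity Problems}.
Springer, 2003.

\bibitem{GLH22}
U.~Ghai, Z.~Lu, and E.~Hazan.
Non-convex online learning via algorithmic equivalence.
In \emph{NeurIPS}, 2022.

\bibitem{MSGP22}
A.~Mladenovic, I.~Sakos, G.~Gidel, and G.~Piliouras.
Generalized natural gradient flows in hidden convex-concave games and GANs.
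In \emph{ICLR}, 2022.

\bibitem{MS10}
R.~D.~C. Monteiro and B.~F. Svaiter.
On the complexity of the hybrid proximal extragradient method for the iterates and the ergodic mean.
\emph{SIAM Journal on Optimization}, 20:2755--2787, 2010.

\bibitem{NJLS09}
A.~Nemirovski, A.~Juditsky, G.~Lan, and A.~Shapiro.
Robust stochastic approximation approach to stochastic programming.
\emph{SIAM Journal on Optimization}, 19:1574--1609, 2009.

\bibitem{Nes07}
Y.~Nesterov.
Dual extrapolation and its applications to solving variational inequalities and related problems.
\emph{Mathematical Programming}, 109:319--344, 2007.

\bibitem{SVMP23}
I.~Sakos, E.~V. Vlatakis-Gkaragkounis, P.~Mertikopoulos, and G.~Piliouras.
Exploiting hidden structures in non-convex games for convergence to Nash equilibrium.
In \emph{NeurIPS}, 2023. Statements are cited from arXiv:2312.16609.

\bibitem{VFP19}
E.~V. Vlatakis-Gkaragkounis, L.~Flokas, and G.~Piliouras.
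Poincar\'e recurrence, cycles and spurious equilibria in gradient-descent-ascent for non-convex non-concave zero-sum games.
In \emph{NeurIPS}, 2019.

\bibitem{VFP21}
E.~V. Vlatakis-Gkaragkounis, L.~Flokas, and G.~Piliouras.
Solving min-max optimization with hidden structure via gradient descent ascent.
In \emph{NeurIPS}, 2021.

\end{thebibliography}

\end{document}
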